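\documentclass[10pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-intro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Sol}{Sol}

\title{Product states and exact satisfiability for qudits}
\author{Claude}
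\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider satisfiable instances of quantum $2$-SAT on $n$ qudits of
  dimension $d$ and show that there is always a product state which exactly
  satisfies all but $O(d^3n)$ of the constraints, whatever the interaction graph.
  The dependence on $n$ is optimal, and the dependence on $d$ is at least quadratic.
  This gives an exact counterpart of the product-state approximation of
  Brand\~ao--Harrow, with error inversely proportional to the degree.

  We also determine the graphs along whose edges a state can have completely
  entangled supports, and we show for every $k$ that a satisfiable instance of
  quantum $k$-SAT admits a product state violating only $o(n^k)$ constraints.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{How much of quantum 2-SAT can be solved without entanglement?}

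An instance of quantum $2$-SAT consists of $n$ spaces $A_i=\CC^d$, the qudits,
and a subspace $K_{ij}\subseteq A_i\otimes A_j$ for each pair of them.
It is satisfiable if some non-zero vector of $\bigotimes_iA_i$
is supported in $K_{ij}$ on each pair.\footnote{
  Equivalently, the Hamiltonian $\sum h_{ij}$ is frustration-free,
  where $h_{ij}\geq 0$ is any operator with kernel $K_{ij}$.
}
The pairs with $K_{ij}\neq A_i\otimes A_j$ are the edges of the interaction graph.

For qubits, very little entanglement is ever needed.
Building on Bravyi's algorithm~\cite{Bravyi},
Chen, Chen, Duan, Ji and Zeng~\cite{CCDJZ} showed that every satisfiable
instance has a solution which is a product of one- and two-qubit states.
Breaking up the entangled pairs gives a product state
that violates at most $n/2$ constraints, however many edges there are.

This structure theorem fails in higher dimension.
Solutions can be forced to be entangled across the whole system~\cite{AKLT,MFGNOS},
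and the satisfiability problem becomes $\mathsf{QMA}_1$-complete~\cite{ER}.
What remains available is the theorem of Brand\~ao and Harrow~\cite{BH}:
on a $D$-regular graph with interactions of norm at most one,
some product state comes within $O((d^2\log d/D)^{1/3})$
of the ground energy per edge.
But a state of small energy need not satisfy a single constraint.
For example, the line spanned by $|00\rangle+t|11\rangle$
contains no product state for any $t\neq 0$,
although it comes arbitrarily close to one as $t\to0$.

The distinction matters for the \emph{combinatorial} versions
of the quantum PCP and NLTS problems,
in which one counts violated terms instead of measuring energy
(see \cite{EH,AB}).
The results above leave the following problem open.

\begin{quote}
  Let $d\geq 3$.
  Can a satisfiable instance of large degree always be satisfied \emph{exactly},
  outside a small fraction of its edges, by a product state?
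  Is the number of exceptions even $O(n)$, as it is for qubits?
\end{quote}

As far as we know, no bound on this fraction that tends to zero with the degree
was available for any $d\geq 3$.

\subsection{Product solutions via elimination}

We answer both questions in the affirmative.

\begin{theorem-intro}[Theorem~\ref{thm:main}]
  Every satisfiable instance of quantum $2$-SAT on $n$ qudits of dimension
  at most $d$ admits a product state which satisfies all but at most
  \[
    d(d-1)(d+2)\,n
  \]
  of the constraints $K_{ij}$.
\end{theorem-intro}

There is no hypothesis on the graph, the ranks of the constraints or a spectral gap.
If the average degree is $D$, the violated fraction is $O(d^3/D)$.
The same bound then holds for the energy per edge,
which improves the exponent $1/3$ of \cite{BH} to $1$ in the frustration-free case.
It also follows that two-body Hamiltonians of fixed local dimension
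with the combinatorial NLTS property must have bounded average degree;
see Remark~\ref{rem:NLTS}, and Corollary~\ref{cor:complexity}
for the corresponding statement about hardness.

The natural strategy is to assign vectors to the qudits one at a time.
Assigning $a$ to the qudit $i$ confines each other qudit $j$ to the subspace
$\{b\mid a\otimes b\in K_{ij}\}$.
Since the total dimension is at most $dn$,
such a restriction can be non-trivial at most $dn$ times.
The difficulty is that the restricted instance may have no solution,
so that the process cannot continue.

We therefore replace satisfiability by a numerical invariant, the \emph{defect}
(Definition~\ref{def:defect}).
It is the lowest degree in which a certain Koszul complex has homology,
and it vanishes precisely for satisfiable instances.
A computation on the projective space $\PP(A_i)$ shows that
at least one of two things is always possible (Proposition~\ref{prop:elimination}):
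\begin{itemize}
\item
  we can assign a vector to $i$ and raise the defect by at most $d-1$, or
\item
  we can drop some qudits and lower the defect,
  at a rate of at most $d+2$ qudits per unit.
\end{itemize}
Since the defect is never negative,
only $O(d^2)$ qudits are dropped for each one that is assigned.
The rest of the proof is combinatorial,
and we isolate it in the notion of an \emph{elimination sequence with a budget}
(Definitions~\ref{def:sequence} and~\ref{def:budget}).
If the qudit $i$ is chosen greedily,
the constraints violated at dropped qudits
can be charged to the loss of dimension (Theorem~\ref{thm:budget}).

\begin{remark}
  Extracting information from a complex of vector bundles on projective space
  whose middle terms have no cohomology is a classical technique;
  see \cite{GLP}, \cite{GKZ} and, for the closely related regularity bounds
  for tensor products of modules, \cite{EHU}.
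  The Euler characteristic of our complex is a matching polynomial,
  which is the quantity appearing in the satisfiability criterion of \cite{SMLM}.
  Our contribution is to follow the homology, in all degrees,
  through an elimination of the whole instance.
\end{remark}

\subsection{Lower bounds and higher locality}

In Section~\ref{sec:further} we examine the limits of the main theorem.
A subspace of $A_i\otimes A_j$ is called \emph{completely entangled}
if it contains no product vector.
We show that a qudit of dimension $d$ can share completely entangled supports
with at most $d-1$ others, whatever their dimensions,
and that this is the only restriction (Theorem~\ref{thm:graphs}).
Thus the valence bond states of \cite{AKLT}
have the smallest local dimensions possible for this property.
These states already force $(d-1)n/2$ violations,
and generic instances force about $d^2n/8$ (Proposition~\ref{prop:generic}).
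Finally, we treat constraints on $k$ qudits at a time.
Here we obtain an exact analogue of the approximations
for dense Hamiltonians in \cite{GK,BH}, though with a much weaker rate.

For fixed $k$, the worst-case number of constraints that the best product state
violates in a satisfiable instance is as follows:
\begin{center}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{c||c|c|c}
    & $k=2$, $d=2$ & $k=2$, $d\geq 3$ & $k\geq 3$, fixed $d\geq 2$
    \\
    \hline\hline
    at most & $n/2$ & $O(d^3n)$ & $o(n^k)$
    \\
    & (\cite{CCDJZ}) & (Theorem~\ref{thm:main}) & (Theorem~\ref{thm:dense})
    \\
    \hline
    at least & $\lfloor n/2\rfloor$ & $\Omega(d^2n)$ for $n\geq d^2$ & $\Omega(n^{k-1})$
    \\
    & (disjoint singlets) & (Corollary~\ref{cor:constant}) & (Remark~\ref{rem:k-lower})
  \end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Instances}

All vector spaces are complex and finite-dimensional.
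Inner products play no role in the main argument.

\begin{itemize}
\item
  Given spaces $(A_i)_{i\in V}$ indexed by a finite set of \emph{vertices}
  and a subset $S\subseteq V$,
  we write $A_S\coloneqq\bigotimes_{i\in S}A_i$, with $A_\emptyset=\CC$.
\item
  Let $S\subseteq W\subseteq V$.
  A vector $\psi\in A_W$ \emph{satisfies} a subspace $K\subseteq A_S$
  if $\psi\in K\otimes A_{W\setminus S}$; otherwise it \emph{violates} $K$.
\item
  A \emph{product vector} is a tensor product $a_W=\bigotimes_{i\in W}a_i$
  of non-zero vectors $a_i\in A_i$.
  It satisfies $K\subseteq A_S$ if and only if $a_S\in K$.
\item
  An \emph{instance of quantum $k$-SAT} consists of non-zero spaces $(A_i)_{i\in V}$
  and one \emph{constraint} $K_S\subseteq A_S$ for each $k$-element subset
  $S\subseteq V$.\footnote{
    Several conditions on the same subset are merged by intersecting them
    and count as one constraint.
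    The absence of a condition is expressed by $K_S=A_S$.
  }
  We write $n\coloneqq|V|$.
\item
  A \emph{solution} is a non-zero vector of $A_V$ that satisfies all constraints.
  An instance that has one is \emph{satisfiable}.
\end{itemize}

\subsection{Systems}

To form complexes we need to present the constraints by equations.

\begin{definition}
  A \emph{system} $X$ consists of spaces $(A_i)_{i\in V}$, which may be zero,
  and a finite indexed family $E$ of \emph{equations}.
  Each equation $f$ has a \emph{scope} $\sigma(f)\subseteq V$ of size one or two
  and an underlying form in $A_{\sigma(f)}^*$, also denoted by $f$.
  The forms may be zero or repeated.
  The system is \emph{binary} if all scopes have size two.
\end{definition}

For a binary system we write $K_{ij}\subseteq A_i\otimes A_j$
for the common kernel of the equations with scope $\{i,j\}$.
Every instance of quantum $2$-SAT arises in this way.
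We use three operations:
\begin{itemize}
\item
  For $J\subseteq V$, the system $X\setminus J$ is obtained by removing
  the vertices in $J$ and all equations whose scope meets $J$.
\item
  The \emph{restriction} of $X$ to subspaces $U_j\subseteq A_j$
  has the same equations as $X$, with the forms restricted.
  We keep an equation even if its form becomes zero.
\item
  If $X$ is binary and $0\neq a\in A_i$,
  then $X[a]$ is the restriction of $X\setminus\{i\}$ to the subspaces
  \[
    L_j(a)\coloneqq\{b\in A_j\mid a\otimes b\in K_{ij}\}.
  \]
\end{itemize}

\subsection{Complexes on projective space}

Let $A$ have dimension $e\geq1$ and let $\PP(A)$ be its space of lines.
Besides basic homological algebra, the proof of the main theorem
uses only the following facts~\cite[III.2.7 and III.5.1]{Hartshorne}.
They include the case $e=1$, in which $\PP(A)$ is a point.
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
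\item\label{P:low}
  The sheaves $\cO(1)$ and $\cO$ have global sections $A^*$ and $\CC$,
  and no higher cohomology.
\item\label{P:middle}
  For $2\leq r\leq e$, the sheaf $\cO(1-r)$ has no cohomology at all.
\item\label{P:high}
  For $r\geq e+1$, the cohomology of $\cO(1-r)$ is concentrated in degree $e-1$.
\item\label{P:dim}
  No coherent sheaf has cohomology above degree $e-1$.
\end{enumerate}
Complexes are graded homologically, and $C[r]_p=C_{p-r}$.
For a bounded complex $\cC$ of coherent sheaves,
we write $\HH_q(\cC)$ for the $q$-th homology of $R\Gamma(\PP(A),\cC)$.

\begin{lemma}
  \label{lem:fibre}
  Let $\cC$ be a bounded complex of vector bundles on $\PP(A)$
  in non-negative degrees, with $\HH_q(\cC)\neq0$.
  Then the fiber of $\cC$ at some point has non-zero homology
  in some degree at most $q+e-1$.
\end{lemma}

\begin{proof}
  Suppose that all fibers are exact in degrees at most $p\coloneqq q+e-1$.
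  A fiberwise surjection of vector bundles is surjective,
  and its kernel is a vector bundle whose fibers are the fiberwise kernels.
  Applying this successively in degrees $0,1,\dots,p$,
  we find that the homology sheaves $\cH_s$ of $\cC$ vanish for $s\leq p$.
  The space $\HH_q(\cC)$ has a filtration by subquotients of the spaces
  $H^t(\PP(A),\cH_{q+t})$, and by \ref{P:dim} only $t\leq e-1$ can contribute.
  Hence $\HH_q(\cC)=0$.
\end{proof}

\section{The defect}

\begin{construction}
  Let $X$ be a system, and choose a total order on $E$.
  A \emph{matching} is a set $F\subseteq E$ of equations
  with pairwise disjoint scopes.
  We write $\sigma(F)$ for the union of the scopes.
  Define
  \[
    C_p(X)\coloneqq
    \bigoplus_{\substack{F\text{ matching}\\|F|=p}}
    e_F\otimes A^*_{V\setminus\sigma(F)},
  \]
  where $e_F$ is a formal symbol, and
  \begin{equation}
    \label{eq:differential}
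    \partial(e_F\otimes x)\coloneqq
    \sum_{f\in F}(-1)^{|\{g\in F\,\mid\, g<f\}|}\,
    e_{F\setminus\{f\}}\otimes(f\otimes x).
  \end{equation}
  This is the part of multidegree $(1,\dots,1)$ of the Koszul complex
  of the equations over $\bigotimes_i\operatorname{Sym}(A_i^*)$.
  In particular $\partial^2=0$,
  and a different order on $E$ gives an isomorphic complex.
\end{construction}

\begin{definition}
  \label{def:defect}
  The \emph{defect} of $X$ is
  $\df X\coloneqq\min\{p\mid H_p(C(X))\neq0\}$,
  with $\df X=\infty$ if $C(X)$ is exact.
\end{definition}

\begin{lemma}
  \label{lem:defect-zero}
  An instance of quantum $2$-SAT presented by a binary system $X$
  is satisfiable if and only if $\df X=0$.
\end{lemma}

\begin{proof}
  The space $H_0(C(X))$ is the quotient of $A_V^*$
  by the sum of the subspaces $f\otimes A^*_{V\setminus\sigma(f)}$.
  Its dual is the space of vectors in $A_V$ that satisfy all constraints.
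\end{proof}

Equations in a single variable can be removed without raising the defect.

\begin{lemma}
  \label{lem:unary}
  Let $X$ be a system of finite defect and $f$ an equation with scope $\{j\}$.
  Let $X'$ be obtained from $X$ by removing $f$ and restricting $A_j$ to $\ker f$.
  Then
  \[
    \df X'=\df X
    \quad\text{or}\quad
    \df(X\setminus\{j\})=\df X-1.
  \]
\end{lemma}

\begin{proof}
  Let $X^\circ$ be $X$ with $f$ removed, and put $f$ first in the order on $E$.
  The matchings of $X$ that contain $f$
  correspond to the matchings of $X\setminus\{j\}$.
  Hence $C(X)$ is the mapping cone of
  \[
    \mu\colon C(X\setminus\{j\})\to C(X^\circ),
    \qquad
    e_F\otimes x\mapsto e_F\otimes(f\otimes x).
  \]
  If $f\neq0$, then $\mu$ is injective.
  Its cokernel is obtained from $C(X^\circ)$ by replacing each factor $A_j^*$
  with $A_j^*/\CC f=(\ker f)^*$, so it is $C(X')$.
  Thus $\df X=\df X'$.
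  If $f=0$, then $X^\circ=X'$ and $\mu=0$.
  Thus $C(X)\cong C(X')\oplus C(X\setminus\{j\})[1]$,
  and $\df X$ is the smaller of $\df X'$ and $\df(X\setminus\{j\})+1$.
\end{proof}

\subsection{Defect and elimination}

\begin{proposition}[Elimination of one vertex]
  \label{prop:elimination}
  Let $X$ be a binary system of finite defect $q$.
  Let $i$ be any vertex and $e\coloneqq\dim A_i$.
  Then at least one of the following holds:
  \begin{enumerate}[label=\textup{(\Alph*)},ref=(\Alph*)]
  \item\label{case:A}
    There are $0\neq a\in A_i$ and $J\subseteq V\setminus\{i\}$ with
    \[
      \df(X[a]\setminus J)+|J|\leq q+e-1.
    \]
  \item\label{case:B}
    There is $J\subseteq V\setminus\{i\}$ with $|J|\geq e+1$ and
    \[
      \df\bigl(X\setminus(J\cup\{i\})\bigr)+|J|\leq q+e.
    \]
  \end{enumerate}
\end{proposition}

\begin{proof}
  If $e=0$, only the matchings that cover $i$ contribute to $C(X)$.
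  Then $C(X)$ is the direct sum of the complexes $C(X\setminus\sigma(f))[1]$
  over the equations $f$ with $i\in\sigma(f)$,
  and \ref{case:B} holds with $|J|=1$.
  From now on let $e\geq1$.

  Call $F\subseteq E$ \emph{admissible} if the sets $\sigma(f)\setminus\{i\}$
  for $f\in F$ are pairwise disjoint,
  and let $r(F)$ be the number of $f\in F$ with $i\in\sigma(f)$.
  We define vector bundles on $\PP(A_i)$ by
  \[
    \cC_p\coloneqq
    \bigoplus_{\substack{F\text{ admissible}\\|F|=p}}
    e_F\otimes\cO(1-r(F))\otimes A^*_{V\setminus(\sigma(F)\cup\{i\})}.
  \]
  An equation with scope $\{i,j\}$ is a global section of $\cO(1)\otimes A_j^*$.
  With this interpretation, formula \eqref{eq:differential}
  makes $\cC$ into a complex.
  The differential does not increase $r(F)$,
  so the summands with $r(F)\leq r$ form a subcomplex $\cC^{\leq r}$.
  We need three observations.
  \begin{enumerate}
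  \item
    The admissible sets with $r(F)\leq1$ are the matchings of $X$.
    By \ref{P:low}, we therefore have $\HH_p(\cC^{\leq1})=H_p(C(X))$ for all $p$.
  \item
    For $r\geq2$, sorting the sets $F$ by their equations at $i$ gives
    \[
      \cC^{\leq r}/\cC^{\leq r-1}\cong
      \bigoplus_G\cO(1-r)\otimes C\bigl(X\setminus(J_G\cup\{i\})\bigr)[r].
    \]
    Here $G$ runs over the admissible sets of $r$ equations
    whose scopes all contain $i$,
    and $J_G\coloneqq\sigma(G)\setminus\{i\}$ has exactly $r$ elements.
    By \ref{P:middle} and \ref{P:high},
    the space $\HH_{q+1}$ of this quotient is zero for $r\leq e$,
    and for $r\geq e+1$ it is
    \begin{equation}
      \label{eq:tail}
      \bigoplus_GH^{e-1}(\cO(1-r))\otimes
      H_{q+e-r}\Bigl(C\bigl(X\setminus(J_G\cup\{i\})\bigr)\Bigr).
    \end{equation}
  \item
    For $0\neq a\in A_i$, let $X_a$ be the system on $V\setminus\{i\}$
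    obtained from $X$ by replacing each equation $f$ of scope $\{i,j\}$
    with the equation $f(a\otimes-)$ of scope $\{j\}$.
    Its matchings are the admissible sets.
    Trivializing the fiber of $\cO(1)$ by evaluation at $a$
    identifies the fiber of $\cC$ at $\CC a$ with $C(X_a)$.
  \end{enumerate}
  By the first observation, we have an exact sequence
  \[
    \HH_{q+1}(\cC/\cC^{\leq1})\longrightarrow
    H_q(C(X))\longrightarrow\HH_q(\cC).
  \]
  Its middle term is non-zero, hence so is one of the outer terms.

  If the left term is non-zero, then \eqref{eq:tail} is non-zero
  for some $r\geq e+1$.
  This gives \ref{case:B} with $J=J_G$ for a suitable $G$.

  If the right term is non-zero, then Lemma~\ref{lem:fibre}
  and the third observation yield $a\neq0$ with $\df X_a\leq q+e-1$.
  We apply Lemma~\ref{lem:unary} repeatedly
  until no equation with a one-element scope is left.
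  Each application either restricts a space to the kernel of such an equation
  and keeps the defect, or removes a vertex and lowers the defect by one.
  Let $J$ be the set of removed vertices.
  Every remaining $A_j$ has been restricted to the common kernel
  of the forms $f(a\otimes-)$ with $\sigma(f)=\{i,j\}$, which is $L_j(a)$.
  So the resulting system is $X[a]\setminus J$,
  and its defect is $\df X_a-|J|$.
  This gives \ref{case:A}.
\end{proof}

\begin{example}
  Alternative \ref{case:B} cannot be omitted.
  Take three vertices $i,j,l$ with one-dimensional spaces
  and two non-zero equations with scopes $\{i,j\}$ and $\{i,l\}$.
  Then $C(X)$ is a surjection $\CC^2\to\CC$, so $q=1$.
  For every $a\neq 0$ we have $L_j(a)=0$ and $L_l(a)=0$.
  Hence $X[a]\setminus J$ has infinite defect unless $J=\{j,l\}$,
  and this set is too large for \ref{case:A}.
\end{example}

\begin{corollary}
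  \label{cor:star}
  Consider a satisfiable instance of quantum $2$-SAT and a vertex $i$.
  There is $0\neq a\in A_i$ such that $L_j(a)\neq0$
  for all but at most $\dim A_i-1$ of the vertices $j\neq i$.
\end{corollary}

\begin{proof}
  Let $X$ present only the constraints at $i$; then $\df X=0$.
  For $q=0$ the two inequalities in \ref{case:B} contradict each other.
  So \ref{case:A} holds, and $|J|\leq\dim A_i-1$.
  The system $X[a]\setminus J$ has no equations,
  so its complex is just $\bigotimes_{j\notin J\cup\{i\}}L_j(a)^*$.
  This space is non-zero because the defect is finite.
\end{proof}

\section{Elimination sequences}

We now turn repeated elimination into a product vector.
The counting argument needs no homology,
so we first record exactly which data it uses.

Fix an instance of quantum $2$-SAT
and weights $w_{ij}=w_{ji}\geq0$ on the pairs of vertices.
Put $w_j\coloneqq\max_{i\neq j}w_{ij}$, with $w_j=0$ if there is no other vertex.

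\begin{definition}
  \label{def:sequence}
  An \emph{elimination sequence} consists of
  \begin{enumerate}[label=(E\arabic*),ref=(E\arabic*)]
  \item
    sets $V=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_N=\emptyset$
    and a \emph{pivot} $i_s\in V_s\setminus V_{s+1}$ for each step $0\leq s<N$;
  \item\label{E:nested}
    subspaces $U_j^s\subseteq A_j$ for $j\in V_s$,
    with $U_j^0=A_j$ and $U_j^{s+1}\subseteq U_j^s$ for $j\in V_{s+1}$;
  \item\label{E:productive}
    a set $P$ of \emph{productive} steps and, for each $s\in P$,
    a non-zero vector $a_{i_s}\in U_{i_s}^s$ with
    \[
      a_{i_s}\otimes U_j^{s+1}\subseteq K_{i_sj}
      \quad\text{for all }j\in V_{s+1}.
    \]
  \end{enumerate}
  The pivots of productive steps are called \emph{fixed},
  and all other vertices are called \emph{dropped}.
\end{definition}

For $j\in V_s$ and $b\in U_j^s$, let
\[
  N_s(j,b)\coloneqq
  \{l\in V_s\setminus\{j\}\mid b\otimes U_l^s\not\subseteq K_{jl}\}.
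\]
These are the remaining vertices with which the choice $b$ could still conflict.

\begin{definition}
  The \emph{price} of $j\in V_s$ at step $s$ is
  \[
    c_s(j)\coloneqq\min_{0\neq b\in U_j^s}\ \sum_{l\in N_s(j,b)}w_{jl},
  \]
  with $c_s(j)=\infty$ if $U_j^s=0$.
  The sequence is \emph{greedy} if $c_s(i_s)\geq c_s(j)$
  for all steps $s$ and all $j\in V_s$.
\end{definition}

\begin{lemma}
  \label{lem:total-price}
  Every elimination sequence satisfies
  $\sum_{s\in P}c_s(i_s)\leq\sum_{l\in V}w_l\dim A_l$.
\end{lemma}

\begin{proof}
  For $s\in P$ we have $c_s(i_s)\leq\sum_{l\in N_s(i_s,a_{i_s})}w_l$.
  Fix $l$, and put $u_s\coloneqq\dim U_l^s$ if $l\in V_s$
  and $u_s\coloneqq0$ otherwise.
  This sequence is non-increasing and starts at $\dim A_l$.
  If $l\in N_s(i_s,a_{i_s})$, then $U_l^s\neq0$,
  and by \ref{E:productive} either $l\notin V_{s+1}$ or $U_l^{s+1}\neq U_l^s$.
  In both cases $u_{s+1}<u_s$.
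  Hence this happens for at most $\dim A_l$ productive steps.
\end{proof}

\subsection{Budgets}

\begin{definition}
  \label{def:budget}
  Let $M\geq0$ be an integer.
  An elimination sequence has \emph{budget $M$} if, for every step $s$,
  the set $V\setminus V_{s+1}$ contains at most
  $M\cdot|P\cap\{0,\dots,s\}|$ dropped vertices.
\end{definition}

The price of a vertex can rise as its subspace shrinks.
For this reason we choose the vector at a dropped vertex
at a step that may be much earlier than the one at which it leaves.

\begin{theorem}
  \label{thm:budget}
  Assume that there is a greedy elimination sequence with budget $M$.
  Then there is a product vector for which the violated pairs have total weight
  at most $M\sum_{l\in V}w_l\dim A_l$.
\end{theorem}

\begin{proof}
  We attach to each vertex $j$ a productive step $s(j)$ with $j\in V_{s(j)}$
  and a non-zero vector $a_j\in U_j^{s(j)}$.
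  \begin{itemize}
  \item
    If $j=i_s$ is fixed, we take $s(j)\coloneqq s$
    and the vector given in \ref{E:productive}.
  \item
    List the dropped vertices in the order in which they leave the sets $V_s$,
    breaking ties arbitrarily. (There are none if $M=0$.)
    If $j$ is the $t$-th of them,
    let $s(j)$ be the $\lceil t/M\rceil$-th productive step.
    By the budget condition, this step exists
    and is no later than the one at which $j$ leaves.
    Hence $j\in V_{s(j)}$, and greediness gives
    \[
      c_{s(j)}(j)\leq c_{s(j)}(i_{s(j)})<\infty.
    \]
    Let $a_j$ be a vector that attains the minimum defining $c_{s(j)}(j)$.
  \end{itemize}

  Consider a pair of distinct vertices and name them $j,l$ so that $s(j)\leq s(l)$.
  If $s(j)=s(l)$, at most one of them is fixed,
  and we arrange that $j$ is dropped.
  \begin{itemize}
  \item
    If $j$ is fixed, then $s(l)\geq s(j)+1$.
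    Thus $l\in V_{s(j)+1}$ and $a_l\in U_l^{s(j)+1}$ by \ref{E:nested}.
    By \ref{E:productive} we get $a_j\otimes a_l\in K_{jl}$.
  \item
    If $j$ is dropped, then $l\in V_{s(j)}$ and $a_l\in U_l^{s(j)}$.
    Thus $a_j\otimes a_l\in K_{jl}$ unless $l\in N_{s(j)}(j,a_j)$.
  \end{itemize}
  Each productive step is attached to at most $M$ dropped vertices.
  So the pairs violated by $a_V$ have total weight at most
  \[
    \sum_{j\text{ dropped}}c_{s(j)}(j)\leq M\sum_{s\in P}c_s(i_s),
  \]
  and Lemma~\ref{lem:total-price} finishes the proof.
\end{proof}

\subsection{Product solutions of quantum 2-SAT}

\begin{proposition}
  \label{prop:sequence-exists}
  A satisfiable instance with $\dim A_i\leq d$ for all $i$
  has a greedy elimination sequence with budget $(d-1)(d+2)$.
\end{proposition}

\begin{proof}
  Let $X$ be a binary system presenting the instance.
  We build the sequence step by step.
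  Let $X_s$ be the restriction of $X\setminus(V\setminus V_s)$
  to the subspaces $U_j^s$.
  We maintain that $q_s\coloneqq\df X_s$ is finite;
  at the start, $q_0=0$ by Lemma~\ref{lem:defect-zero}.

  If $V_s\neq\emptyset$, choose a pivot $i_s$ of maximal price
  and apply Proposition~\ref{prop:elimination} to $X_s$ and $i_s$,
  with $e=\dim U_{i_s}^s\leq d$.
  Choose an alternative that holds, and set
  $V_{s+1}\coloneqq V_s\setminus(J\cup\{i_s\})$.
  Write $m_s$ for the number of vertices dropped in this step.
  \begin{itemize}
  \item
    In case \ref{case:A} we declare $s$ productive, with $a_{i_s}\coloneqq a$ and
    \[
      U_j^{s+1}\coloneqq\{b\in U_j^s\mid a\otimes b\in K_{i_sj}\}.
    \]
    Then $X_{s+1}=X_s[a]\setminus J$ and
    $0\leq m_s=|J|\leq q_s-q_{s+1}+d-1$.
  \item
    In case \ref{case:B} the step is not productive,
    and we keep $U_j^{s+1}\coloneqq U_j^s$.
    Then $q_s-q_{s+1}\geq|J|-e\geq1$, and therefore
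    \[
      m_s=|J|+1\leq(q_s-q_{s+1})+d+1\leq(d+2)(q_s-q_{s+1}).
    \]
  \end{itemize}
  The process ends, because each step removes its pivot.
  In both cases we have
  \[
    m_s\leq(d+2)\bigl(q_s-q_{s+1}+(d-1)\mathbf{1}_{s\in P}\bigr).
  \]
  Summing, and using $q_0=0$ and $q_{s+1}\geq0$, we obtain
  \[
    m_0+\dots+m_s\leq(d+2)(d-1)\,|P\cap\{0,\dots,s\}|.
    \qedhere
  \]
\end{proof}

We abbreviate $C_d\coloneqq d(d-1)(d+2)$.

\begin{theorem}[Entangled vs.\ product solutions]
  \label{thm:main}
  Consider a satisfiable instance of quantum $2$-SAT
  with $\dim A_i\leq d$ for all $i$.
  \begin{enumerate}
  \item
    For any weights $w_{ij}\geq0$, there is a product vector
    for which the violated pairs have total weight at most
    $C_d\sum_j\max_iw_{ij}$.
  \item
    In particular, there is a product vector that violates
    at most $C_d\,n$ constraints.
  \end{enumerate}
\end{theorem}

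\begin{proof}
  The first part is Theorem~\ref{thm:budget}
  applied to the sequence of Proposition~\ref{prop:sequence-exists}.
  For the second, take all weights equal to one.
\end{proof}

\begin{corollary}
  \label{cor:max}
  Consider any instance of quantum $2$-SAT with $\dim A_i\leq d$,
  satisfiable or not, and let $0\neq\psi\in A_V$.
  Some product vector satisfies all but at most $C_d\,n$
  of the constraints that $\psi$ satisfies.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:main} after replacing
  each constraint violated by $\psi$ with the whole space.
\end{proof}

\begin{remark}
  \label{rem:NLTS}
  A family of frustration-free Hamiltonians has the combinatorial NLTS property
  with parameter $\varepsilon$ if states violating at most an $\varepsilon$-fraction
  of the terms cannot be prepared by circuits of bounded depth;
  see \cite{AB} for a construction with higher locality.
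  Consider two-body Hamiltonians with one term per edge and average degree $D$.
  By Theorem~\ref{thm:main}, a product state violates at most
  a fraction $2C_d/D$ of the terms.
  So the property fails as soon as $D\geq2C_d/\varepsilon$.
\end{remark}

Let $\mathrm{HN}$ be the problem of deciding whether finitely many polynomials
with integer coefficients have a common complex zero.
Koiran~\cite{Koiran} proved that $\mathrm{HN}$ lies in the polynomial hierarchy
if the generalized Riemann hypothesis holds.

\begin{corollary}
  \label{cor:complexity}
  Fix $d$ and $0<\varepsilon\leq1$.
  Consider instances of quantum $2$-SAT with $A_i=\CC^d$
  and $m>C_d\,n/\varepsilon$ edges,
  given by equations with coefficients in $\mathbb{Q}(\sqrt{-1})$.
  The problem of distinguishing satisfiable instances from those in which
  every non-zero vector violates at least $\varepsilon m$ constraints
  reduces in polynomial time to $\mathrm{HN}$.
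\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main}, a product vector violating at most $C_d\,n$
  constraints exists in the first case, and it clearly does not exist in the second.
  Introduce vectors of variables $a_i,y_i\in\CC^d$ for the vertices
  and a variable $z_{ij}$ for each edge.
  Such a product vector exists if and only if the equations
  \[
    a_i^{\mathsf T}y_i=1,
    \qquad z_{ij}^2=z_{ij},
    \qquad \sum z_{ij}=C_d\,n,
    \qquad (1-z_{ij})\,f(a_i\otimes a_j)=0
  \]
  have a common solution, where $f$ runs over the equations with scope $\{i,j\}$.
  To obtain integer coefficients, replace $\sqrt{-1}$
  by a variable $x$ subject to $x^2+1=0$ and clear denominators.
\end{proof}

\section{Monogamy and higher locality}
\label{sec:further}

\subsection{Completely entangled supports}

In this subsection the $A_i$ are Hilbert spaces.
For a density operator $\rho$ on $A_V$,
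we write $\rho_{ij}$ for its marginal on $A_i\otimes A_j$.

\begin{theorem}
  \label{thm:graphs}
  Let $G$ be a simple graph on $V$ and let $(A_i)_{i\in V}$ be non-zero spaces.
  The following are equivalent:
  \begin{enumerate}
  \item
    There is a density operator $\rho$ on $A_V$ such that the range of $\rho_{ij}$
    is completely entangled for every edge $\{i,j\}$ of $G$.
  \item
    Every vertex satisfies $\deg_G(i)\leq\dim A_i-1$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Given $\rho$, let $K_{ij}$ be the range of $\rho_{ij}$.
  Any non-zero vector in the range of $\rho$ is a solution of this instance.
  For an edge $\{i,j\}$ we have $L_j(a)=0$ for all $0\neq a\in A_i$.
  So Corollary~\ref{cor:star} bounds the degree of $i$ as claimed.

  For the converse we use the valence bond state of \cite{AKLT}.
  Identify $A_i$ with the space of polynomials in a variable $x_i$
  of degree less than $\dim A_i$.
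  By assumption,
  \[
    \psi\coloneqq\prod_{\{i,j\}\text{ edge}}(x_i-x_j)
  \]
  lies in $A_V$, where each edge is oriented arbitrarily.
  Let $\rho$ be the corresponding pure state.
  For an edge $\{i,j\}$, the range of $\rho_{ij}$
  consists of polynomials in $x_i,x_j$ that vanish for $x_i=x_j$.
  No non-zero product $p(x_i)p'(x_j)$ has this property.
\end{proof}

Recall that a state on $A\otimes B$ is \emph{$t$-extendible}
if it is the marginal on each of the $t$ copies of $A\otimes B$
of some state on $A\otimes B^{\otimes t}$.

\begin{corollary}
  \label{cor:extendible}
  The range of every $(\dim A)$-extendible state on $A\otimes B$
  contains a product vector.
  If $A$ and $B$ both have dimension at least two,
  there is a $(\dim A-1)$-extendible state whose range contains none.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:graphs} to a star with center $A$.
  For the second claim, note that the vector $\psi$ in its proof
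  is invariant under permutations of the leaves.
\end{proof}

\begin{remark}
  Thus the test for symmetric extensions of $B$
  (that of \cite{DPS}, without the partial transpose conditions)
  detects all states with completely entangled range
  at level $\dim A$ and at no earlier level, independently of $\dim B\geq 2$.
  For antisymmetric Werner states this threshold appears in \cite{JV}.
  A different hierarchy for entangled subspaces,
  which takes copies of both systems, is developed in \cite{JLV}.
\end{remark}

\subsection{Generic instances}

The next proposition combines two known arguments:
the induction behind the quantum Lov\'asz local lemma~\cite{AKS,SMLM},
and the dimension count for generic product solutions~\cite{LLMSS}.

\begin{proposition}
  \label{prop:generic}
  Let $D\coloneqq\lfloor d^2/4\rfloor$ and $n\coloneqq D+1$.
  There is a satisfiable instance of quantum $2$-SAT
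  on $n$ spaces of dimension $d$ in which every product vector
  violates at least $(D/2-d+1)\,n$ constraints.
\end{proposition}

\begin{proof}
  Put one equation $f_{ij}$ on each pair.
  We first show that the instance is satisfiable for any choice of forms.
  For $S\subseteq V$, let $Z_S\subseteq A_S$ be the space of vectors
  satisfying all constraints inside $S$, and put $z_S\coloneqq d^{-|S|}\dim Z_S$.
  We claim that $z_{S\cup\{i\}}\geq z_S/2$ for $i\notin S$.
  Indeed, $Z_{S\cup\{i\}}$ is the kernel of the map
  \[
    A_i\otimes Z_S\to\bigoplus_{j\in S}Z_{S\setminus\{j\}}
  \]
  given by contraction with the $f_{ij}$.
  By induction on $|S|$, it follows that
  \[
    z_{S\cup\{i\}}\geq z_S-d^{-2}\sum_{j\in S}z_{S\setminus\{j\}}
    \geq(1-2D/d^2)\,z_S\geq z_S/2.
  \]
  Since $z_\emptyset=1$, we get $z_V>0$.

  Now let $F$ be a set of more than $n(d-1)$ pairs.
  At each point of the variety $\prod_i\PP(A_i)$, which has dimension $n(d-1)$,
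  the vanishing of the $f_{ij}$ with $\{i,j\}\in F$
  imposes $|F|$ independent linear conditions on the family of forms.
  So the families for which these forms have a common zero
  lie in a proper subvariety.
  Choose a family that avoids these subvarieties for all $F$.
  Then no product vector satisfies more than $n(d-1)$ of the $nD/2$ constraints.
\end{proof}

\begin{corollary}
  \label{cor:constant}
  Let $c(d)$ be the least constant that can replace $C_d$
  in Theorem~\ref{thm:main}\,\textup{(2)}. Then
  \[
    \max\left\{\frac{d-1}{2},\ \frac12\Bigl\lfloor\frac{d^2}{4}\Bigr\rfloor-d+1\right\}
    \leq c(d)\leq d(d-1)(d+2).
  \]
  The lower bound is attained or exceeded by instances with arbitrarily large $n$.
\end{corollary}

\begin{proof}
  Apply Theorem~\ref{thm:graphs} to the complete graph on $d$ vertices
  and take the ranges of the marginals as constraints.
  Every product vector then violates all $(d-1)d/2$ of them.
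  The second lower bound is Proposition~\ref{prop:generic}.
  Both examples can be repeated by taking disjoint unions.
\end{proof}

\subsection{Dense instances of quantum \texorpdfstring{$k$}{k}-SAT}

For $k\geq3$, assigning a vector to a vertex produces constraints
on overlapping sets of vertices, and the preceding count no longer applies.
Instead, we keep track of the probability that a partial assignment
extends to a random set of vertices.
The potential function below follows the usual pattern in
property testing~\cite{AS},
and the union bound is a sample compression argument~\cite{LW}.

Fix an instance of quantum $k$-SAT with $\dim A_i\leq d$, and a number $0<\delta<1$.
A \emph{partial assignment} $a$ is a family of non-zero vectors $a_i\in A_i$
indexed by a subset $U\subseteq V$, its \emph{domain}.
For $R\subseteq V\setminus U$ we put
\[
  \Sol_a(R)\coloneqq
  \{x\in A_R\mid a_U\otimes x\text{ satisfies all }K_S\text{ with }S\subseteq U\cup R\}.
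\]
For $j\notin U$ and $0\neq b\in A_j$,
we write $(a,b)$ for the extension of $a$ to $U\cup\{j\}$.
Directly from the definition, we have
\begin{align}
  \Sol_a(R)&\subseteq\Sol_a(R')\otimes A_{R\setminus R'}
  &&\text{for }R'\subseteq R,
  \label{eq:monotone}
  \\
  \Sol_{(a,b)}(R)&=\{x\mid b\otimes x\in\Sol_a(R\cup\{j\})\}\subseteq\Sol_a(R)
  &&\text{for }j\notin R.
  \label{eq:extend}
\end{align}

\begin{definition}
  A set $W\subseteq V$ is \emph{compatible} with $a$ if $\Sol_a(W\setminus U)\neq0$.
  An \emph{$s$-sample} is the set of values of $s$ independent uniformly random vertices.
  We call $a$ \emph{$s$-viable} if an $s$-sample is compatible with $a$
  with probability at least $1-\delta$.
\end{definition}

\begin{lemma}
  \label{lem:viable}
  For all $s,h\geq1$ there are $s'$ and $n_0$, depending only on $s,h,d,\delta$,
  with the following property.
  Let $n\geq n_0$, and let $a$ be $s'$-viable with domain $U$ of size at most $h$.
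  Then at least $(1-3\delta)n$ vertices $j\notin U$ admit a vector $0\neq b\in A_j$
  such that $(a,b)$ is $s$-viable.
\end{lemma}

\begin{proof}
  Put $N\coloneqq(d^s+1)^d$ and choose $t>N+d$ with
  \begin{equation}
    \label{eq:choice-t}
    (t+1)^{N+d}(1-\delta)^{t-N-d}<\tfrac14.
  \end{equation}
  Let $s'\coloneqq ts+1$ and $n_0\geq\max\{4(ts)^2,h/\delta\}$.
  Let $W_1,\dots,W_t$ be independent $s$-samples.
  By Markov's inequality, all but $2\delta n$ vertices $j$ have the property that
  $\{j\}\cup W_1\cup\dots\cup W_t$ is compatible with $a$
  with probability at least $1/2$.
  At most $\delta n$ vertices lie in $U$.
  Fix a vertex $j\notin U$ with this property;
  we show that a suitable $b$ exists.

  For $|W|\leq s$, let $Z(W)$ be the set of non-zero $b\in A_j$
  such that $W$ is compatible with $(a,b)$.
  Write $R\coloneqq W\setminus(U\cup\{j\})$.
  By \eqref{eq:extend}, we have $b\in Z(W)$ if and only if the linear map
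  \[
    A_R\to A_{R\cup\{j\}}/\Sol_a(R\cup\{j\}),
    \qquad x\mapsto[b\otimes x],
  \]
  is not injective.
  So $Z(W)$ is cut out in $A_j\setminus\{0\}$ by minors,
  which are polynomials in $b$ of degree at most $d^s$.
  Such polynomials form a space of dimension at most $N$.
  Consequently, any intersection of sets $Z(W)$
  is already the intersection of at most $N$ of them.

  With probability at least $1/2-(ts)^2/n\geq1/4$,
  the sets $W_l$ are pairwise disjoint
  and $\{j\}\cup W_1\cup\dots\cup W_t$ is compatible with $a$.
  In that event put $R_l\coloneqq W_l\setminus(U\cup\{j\})$.
  Consider the instance of quantum $2$-SAT on the spaces $A_j,A_{R_1},\dots,A_{R_t}$
  whose only constraints are $\Sol_a(R_l\cup\{j\})\subseteq A_j\otimes A_{R_l}$.
  It is satisfiable by \eqref{eq:monotone}.
  By Corollary~\ref{cor:star},
  some $b$ lies in all but at most $d-1$ of the sets $Z(W_l)$.
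  Hence there are $I,J\subseteq\{1,\dots,t\}$ with $|I|<d$ and $|J|\leq N$ such that
  \begin{equation}
    \label{eq:compression}
    \emptyset\neq\bigcap_{l\in J}Z(W_l)\subseteq Z(W_m)
    \quad\text{for all }m\notin I.
  \end{equation}

  Suppose that no $(a,b)$ is $s$-viable,
  so that each fixed $b$ lies in $Z(W_m)$ with probability less than $1-\delta$.
  Fix $I$ and $J$, condition on $(W_l)_{l\in J}$,
  and choose a point of $\bigcap_{l\in J}Z(W_l)$ if there is one.
  For \eqref{eq:compression} to hold,
  this point must lie in at least $t-N-d$ further independent sets $Z(W_m)$.
  This has probability at most $(1-\delta)^{t-N-d}$.
  There are at most $(t+1)^{N+d}$ pairs $(I,J)$.
  By \eqref{eq:choice-t}, the probability that \eqref{eq:compression}
  holds for one of them is less than $1/4$, a contradiction.
\end{proof}

\begin{theorem}
  \label{thm:dense}
  For all $k$, $d$ and $0<\varepsilon<1$ there is $n_0$ such that
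  every satisfiable instance of quantum $k$-SAT
  on $n\geq n_0$ spaces of dimension at most $d$
  admits a product vector that violates at most $\varepsilon\binom nk$ constraints.
\end{theorem}

\begin{proof}
  Let $\delta\coloneqq\varepsilon/(5k)$ and choose an integer $h>kd^k/\delta$.
  Put $s_h\coloneqq1$.
  For $u=h-1,\dots,0$, let $s_u$ be the number $s'$
  that Lemma~\ref{lem:viable} provides for $s=s_{u+1}$.
  Take $n\geq2k$ large enough for these $h$ applications of the lemma.
  For a partial assignment $a$ with domain $U$, define
  \[
    \Phi(a)\coloneqq\sum_{r=0}^{k-1}\binom nr^{-1}
    \sum_{\substack{R\subseteq V\setminus U\\|R|=r}}\dim\Sol_a(R),
    \qquad\text{so that}\quad 0\leq\Phi(a)\leq kd^k.
  \]
  Let $u\leq h$ be maximal such that there is an $s_u$-viable $a$
  with $|U|=u$ and $\Phi(a)\leq kd^k-u\delta$, and fix such an $a$.
  The value $u=0$ qualifies by satisfiability and \eqref{eq:monotone},
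  and $u<h$ because $\Phi\geq0$.

  Lemma~\ref{lem:viable} gives a set $G\subseteq V\setminus U$
  of at least $(1-3\delta)n$ vertices and, for each $j\in G$,
  a vector $b_j$ such that $(a,b_j)$ is $s_{u+1}$-viable.
  By maximality of $u$, we have $\Phi(a,b_j)>\Phi(a)-\delta$.
  By \eqref{eq:extend}, no summand of $\Phi$ increases under extension.
  Hence for each $j\in G$ and $r<k$, fewer than $\delta\binom nr$
  of the $r$-element sets $R\subseteq V\setminus(U\cup\{j\})$ satisfy
  \begin{equation}
    \label{eq:drop}
    \Sol_{(a,b_j)}(R)\neq\Sol_a(R).
  \end{equation}
  Choose arbitrary non-zero $b_j$ for $j\notin G$.
  We claim that $b_V$ is the desired product vector.

  Let $(j_1,\dots,j_k)$ be a uniformly random tuple of distinct vertices,
  and put $R_r\coloneqq\{j_1,\dots,j_r\}$.
  For each $0\leq r<k$, we have $j_{r+1}\notin G$ with probability at most $3\delta$.
  Given $j=j_{r+1}\in G$, the set $R_r$ is disjoint from $U$
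  and satisfies \eqref{eq:drop} with probability at most
  $\delta\binom nr/\binom{n-1}r\leq2\delta$.
  So with probability at least $1-5k\delta=1-\varepsilon$,
  none of these events occurs.

  In that case $b_{R_r}\in\Sol_a(R_r)$ for all $r\leq k$, by induction on $r$.
  For $r=0$, viability and \eqref{eq:monotone} give $\Sol_a(\emptyset)=\CC$.
  For the inductive step, we have
  $b_{R_r}\in\Sol_a(R_r)=\Sol_{(a,b_{j_{r+1}})}(R_r)$,
  which by \eqref{eq:extend} means that $b_{R_{r+1}}\in\Sol_a(R_{r+1})$.
  For $r=k$ we conclude that $b_{R_k}\in K_{R_k}$.
  Since $R_k$ is a uniformly random $k$-element set, the claim follows.
\end{proof}

\subsection{Open questions}

Two quantitative points remain undecided.

\begin{question}
  What is the order of growth of the constant $c(d)$ of Corollary~\ref{cor:constant}?
\end{question}

\begin{remark}
  Our bounds differ by a factor of order $d$.
  The factor $d+2$ in $C_d$ comes only from alternative \ref{case:B}
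  of Proposition~\ref{prop:elimination}.
  If alternative \ref{case:A} can be used at every step,
  the same proof gives at most $d(d-1)n$ violations,
  which is the order of the lower bound.
\end{remark}

\begin{question}
  For fixed $k\geq3$ and $d$, can the bound $o(n^k)$ of Theorem~\ref{thm:dense}
  be improved to $O(n^{k-1})$?
\end{question}

\begin{remark}
  \label{rem:k-lower}
  This would be optimal.
  Take a product of singlets on $\lfloor n/2\rfloor$ disjoint pairs of qubits,
  with the remaining qubit, if any, in a pure state,
  and let $K_S$ be the range of its marginal on $S$.
  Every product vector violates $K_S$ whenever $S$ contains one of the pairs,
  and there are $\Omega(n^{k-1})$ such sets.
\end{remark}

\end{document}
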